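# Pinned and moving solitary waves of the CH-NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standing waves of the focussing CH-NLS equation are smooth below a critical frequency and peaked above it. We prove that the same frequency decides which of them can be set in motion. Every peaked standing wave is a limit of exact, smooth, single-humped travelling waves, whose speeds obey an explicit law $v_n\sim Cn^{-4}$. Below the critical frequency there is no slow single-humped travelling wave. We also classify the conserved quantities and symmetries with smooth Fourier kernels, and find that the equation has no integrable hierarchy in this class.

## 1. Introduction

This paper is about the CH-NLS equation
$$
im_t+u_{xx}+2\sigma m\left(|u|^2-\alpha^2|u_x|^2\right)=0,\qquad m=u-\alpha^2u_{xx},\qquad \sigma=\pm1. \tag{1}
$$
We take $\alpha>0$ and scale it to $\alpha=1$. Except in Theorem 2 and Section 2, we take $\sigma=1$.

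Arnaudon obtained (1) by deforming the AKNS hierarchy [2] and studied its solutions in [1]. He found standing waves $e^{i\omega t}a_\omega(x)$, which are smooth for $0<\omega<1$ and peaked for $\omega>1$. Since (1) has no Galilean symmetry, these do not generate travelling waves. The moving pulses in [1] are numerical, and most of them oscillate in time. The existence of exact travelling waves, the existence of an energy, and integrability were left open. Later work [3, 4] constructed approximate solitary waves on a nonzero background in the defocussing case. We know of no earlier answer to these three questions.

By a *solitary wave* we mean a nonzero solution $e^{i\omega t}u(x-vt)$ with $v\ne0$ and $u,u',u''\to0$ at $\pm\infty$. It is *single-humped* if $|u|$ has exactly one critical point. Conjugating the profile reverses $v$, so we may assume $v>0$.

**Theorem 1.**

(i) *Let $\omega>1$. There is $v_0>0$ such that the speeds in $(0,v_0)$ of single-humped solitary waves of frequency $\omega$ form an infinite set accumulating only at $0$. Each such speed carries one wave, up to translation and phase, and it is analytic and exponentially decaying. For every large $n$, these waves include a wave $u_n$ for which $1+\omega-2(|u_n|^2-|u_n'|^2)$ has exactly $2n$ zeros. For any such choice, the speeds satisfy*
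$$
v_n\sim\frac{(\omega^2-1)^{5/2}}{32(\omega+1)}\left(\frac{B(\frac38,\frac12)}{\pi n}\right)^4, \tag{2}
$$
*where $B$ is the beta function. After translations and phase shifts, $u_n\to a_\omega$ in $H^1(\mathbb R)$.*

(ii) *For $\omega$ in a compact subset of $(0,1)$, there is $v_0>0$ such that no single-humped solitary wave has $0<v<v_0$.*

(iii) *The profile $a_\omega$ is an $H^1$ limit of solitary waves, with any number of humps and with parameters tending to $(\omega,0)$, if and only if $\omega\ge1$.*

The second result concerns *regular* functionals and vector fields, defined in Section 2. They include all local analytic ones without explicit dependence on $x$ or $t$.

**Theorem 2.** *For either sign of $\sigma$, every regular conserved quantity of (1) is a linear combination of*
$$
M=\int|m|^2dx,\qquad P=\frac i2\int(\bar mu_x-m\bar u_x)\,dx .
$$
*Every regular symmetry is a real linear combination of $im$, $m_x$ and $m_t$.*

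The waves in Theorem 1 are embedded solitons in the sense of [5]. For related equations, see the multi-humped waves of the third-order NLS equation in [6] and the study of the fifth-order KdV equation in [7]. Our existence proof uses slow passage through a pitchfork bifurcation, whose link with the second Painlevé equation goes back to Haberman [8]; see also [9]. The non-existence proof follows the complex matching strategy of Kruskal and Segur [10] and Amick and McLeod [11]. It ends with the classical observation that a divergent inner series forces a Stokes phenomenon. Theorem 2 applies the resonance method of Zakharov and Schulman [12] to a class containing quasi-local expressions like those of Mikhailov and Novikov [13].

Section 2 proves Theorem 2. Section 3 recalls the standing waves and Section 4 reduces the travelling wave problem. Sections 5 and 6 prove Theorem 1. Appendix A contains an estimate used in both.

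## 2. Conserved quantities and symmetries

Write $m=\int\hat m(k)e^{ikx}dk$, $G(k)=(1+k^2)^{-1}$ and $\Omega=1-G$. A subscript $j$ denotes evaluation at $k_j$. Equation (1) becomes
$$
\hat m_t=-i\Omega\hat m+i\sigma\!\int\mathcal T_{12;3}\,\hat m_1\hat m_2\overline{\hat m_3}\,\delta(k_1+k_2-k_3-k),\qquad 
\mathcal T_{12;3}=G_3\sum_{j=1,2}(1-k_jk_3)G_j .
$$
A *regular functional* is a formal sum, over bidegrees $(j,l)\neq(0,0)$, of terms
$$
\int f_{jl}\;\hat m_1\cdots\hat m_j\,\overline{\hat m_{j+1}}\cdots\overline{\hat m_{j+l}}\;\delta(k_1+\dots+k_j-k_{j+1}-\dots-k_{j+l}).
$$
The kernels are smooth and symmetric in each group of variables, and $\hat m\in C_c^\infty$. A *regular vector field* has the same form, with the output wavenumber $k$ subtracted inside $\delta$. Conservation, and commutation with (1), are understood degree by degree. These classes contain all constant-coefficient power series built from $u,\bar u$ with $\partial_x$, $\partial_t$ and $(1-\partial_x^2)^{-1}$.

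**Resonances.** A resonance is a quadruple with $k_1+k_2=k_3+k_4=:k_0$ and $G_1+G_2=G_3+G_4$. It is nontrivial if $\{k_1,k_2\}\ne\{k_3,k_4\}$, and then $k_0\neq0$. Put $y=1-k_1k_2$ and $\tilde y=1-k_3k_4$. We have
$$
G_1+G_2=\frac{k_0^2+2y}{k_0^2+y^2},\qquad \mathcal T_{12;3}=G_3\,\frac{k_0^2+2y-k_3k_0(2-y)}{k_0^2+y^2}.
$$
On a nontrivial resonance $y\ne\tilde y$, so the first formula gives $\tilde y(k_0^2+2y)=k_0^2(2-y)$. Since $k_0-k_3\tilde y=k_4/G_3$, it follows that
$$
\mathcal T_{12;3}=\frac{k_4}{k_0}(G_1+G_2). \tag{3}
$$

We claim that a smooth function satisfying
$$
\psi_1+\psi_2=\psi_3+\psi_4 \tag{4}
$$
on all nontrivial resonances lies in the span of $1,k,\Omega$.

Each $\nu\in(\min G',0)$ is the value of $G'$ at two points $0<k_1<1/\sqrt3<k_2$, where $G_1''<0<G_2''$. Let
$$
\Gamma(t)=G(k_1+t)+G(k_2-t),\qquad\Psi(t)=\psi(k_1+t)+\psi(k_2-t).
$$
Then $\Gamma'(0)=0$. The number $\Gamma''(0)=G_1''+G_2''$ is analytic in $\nu$ and tends to $-2$ as $\nu\to0$, so it vanishes only at isolated $\nu$.

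For all other $\nu$, (4) says that $\Psi$ is even in a Morse coordinate of $\Gamma$. Hence $\Psi'=0$ and $\Psi'''\Gamma''=\Psi''\Gamma'''$ at $t=0$. The first equality gives $\psi'(k_1)=\psi'(k_2)=:\chi(\nu)$. By the chain rule, the second becomes
$$
\chi''(\nu)\,(G_1''-G_2'')(G_1''+G_2'')^2=0 .
$$
Thus $\chi$ is affine, and $\psi$ is a combination of $1,k,\Omega$ on $k>0$. The same holds on $k<0$. The two combinations agree because the second-order Taylor polynomials of $1,k,\Omega$ at $0$ are independent. This proves the claim.

**Proof of Theorem 2.** The terms of lowest degree in a nonzero conserved functional are conserved by the linear flow. Their kernels therefore vanish wherever the frequency mismatch $\sum\pm\Omega_j$ is nonzero. This mismatch is analytic. If $j\ge2$ or $l\ge2$, it is not identically zero: take two wavenumbers of one group equal to $\pm1$, and the rest zero.

Only $\hat m(0)$, its conjugate and $\int f|\hat m|^2$ remain. The first two are excluded by the cubic terms at zero wavenumbers, where the mismatch is $0$ and $\mathcal T=2$. For the third, the terms of bidegree $(2,2)$ give, on resonances,
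$$
f_4\mathcal T_{12;3}+f_3\mathcal T_{12;4}-f_2\mathcal T_{34;1}-f_1\mathcal T_{34;2}=0 .
$$
By (3), $\psi=kf$ satisfies (4). As $\psi(0)=0$, the function $f$ is a combination of $1$ and $kG$. Up to constants, these are the kernels of the conserved quantities $M$ and $P$ of [1]. Subtracting that combination leaves a conserved functional with no possible lowest term, so the remainder is zero.

For a symmetry the mismatch also contains $-\Omega(k)$, and it vanishes identically only in bidegree $(1,0)$. So the lowest term is $i\psi(k)\hat m$. In bidegree $(2,1)$ we obtain, on resonances,
$$
\mathcal T_{12;3}(\psi_1+\psi_2-\bar\psi_3-\psi_4)=0.
$$
At $(k,0,k,0)$ we have $\mathcal T=2G(k)^2\neq0$, so $\psi$ is real. Then (3) gives (4), after exchanging $k_3$ and $k_4$ if $k_4=0$. The functions $1,k,-\Omega$ correspond to $im,m_x,m_t$, and we conclude by subtraction as before. ∎

## 3. Standing waves

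From now on $u$ denotes the profile, $x$ is the co-moving coordinate, and $\omega>0$. Set
$$
\lambda=1+\omega,\qquad \kappa=\sqrt{\omega/\lambda},\qquad p=u',\qquad Q=|u|^2-|p|^2,\qquad W=\lambda-2Q .
$$
The profile equation is
$$
u'=p,\qquad p'=u-m,\qquad ivm'=u-Wm. \tag{5}
$$
Write $\rho=|u|^2$ and $\bar up=s+iJ$. Then
$$
Q'=2\,\mathrm{Re}(\bar mp),\qquad J'=\mathrm{Im}(\bar mu),\qquad (ip+vm)'=i(W-1)m.
$$
Differentiation now shows that every solution vanishing at $-\infty$ satisfies
$$
J=\tfrac v2|m|^2,\qquad |ip+vm|^2=Q(\omega-Q). \tag{6}
$$

For $v=0$ and a positive profile $a$, put $\xi=a'/a$. Equations (5) and (6) give
$$
W=W_0(\xi):=\frac2{1-\xi^2}-\lambda,\qquad a^2=\frac{\lambda^2-W_0^2}4,\qquad 
\xi'=\frac{g_0}{W_0},\qquad g_0:=\lambda(\xi^2-\kappa^2). \tag{7}
$$
The zeros of $W_0$ are $\pm\xi_*$, where
$$
\xi_*=\sqrt{(\omega-1)/(\omega+1)}.
$$
For $\omega<1$ we take $\xi_*$ on the positive imaginary axis.

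As $x$ increases from $-\infty$, $\xi$ decreases from $\kappa$. At a finite position it reaches $0$ if $\omega\le1$, and $\xi_*$ if $\omega>1$. Placing this position at $x=0$ and reflecting evenly gives $a_\omega$. This is the family of [1], whose profile equation uses the parameter $c=\omega/2$.

The quadrature (7) shows that $a_\omega(x)$ and $a_\omega'(x)$, $x\ne0$, are continuous in $\omega$, with locally uniform exponential decay. Hence $\omega\mapsto a_\omega$ is continuous into $H^1$.

## 4. The travelling wave equation

Let $v>0$ be small, and consider a nonzero solution of (5) vanishing at $-\infty$. By (6), $0\le Q\le\omega$. Hence $|p|\le|u|$ and $u$ never vanishes. Also $|m|'\le|u|/v$, so the solution is global. Put
$$
w=p/u=\xi+i\eta,\qquad \mu=m/u .
$$

**Lemma 1.** *Up to translation and phase, there is exactly one such solution, which we call the unstable solution. It is a solitary wave if and only if $\xi=0$ and $\mu$ is real at some point, and $|u|$ is then even about that point. The wave is single-humped exactly when that point is the first zero of $\xi$.*

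*Proof.* The exponents at the origin solve $(\lambda+ivw)(1-w^2)=1$. Two are $\pm\kappa+O(v)$. The third is $ik$, with $k$ real and $k\sim\lambda/v$. The first integral $J-\frac v2|m|^2$ is negative definite on the centre eigenspace, so no nonzero orbit on a local centre manifold tends to $0$. A solution vanishing at $-\infty$ therefore lies on the unstable manifold. Apart from the origin, this two-dimensional manifold consists of the phase rotations of one orbit.

System (5) is invariant under $u(x)\mapsto\bar u(2x_c-x)$. By uniqueness, a solitary wave is fixed by such a reflection after a phase shift. Then $\xi(x_c)=0$ and $\mu(x_c)$ is real. Conversely, under these conditions a phase shift makes the data at $x_c$ invariant under the reflection. The solution is then symmetric and decays at both ends. The last assertion follows from $|u|'=\xi|u|$. ∎

**The reduced system.** Put $\mu_+=\mu$ and $\mu_-=\bar\mu$. While $|w|<1$, equations (5) and (6) give the closed system
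$$
\begin{gathered}
\xi'=1-\xi^2+\eta^2-\tfrac12(\mu_++\mu_-),\qquad 
v\mu_\pm'=\pm i(W\mu_\pm-1)-v(\xi\pm i\eta)\mu_\pm,\\
\eta=\tfrac v2\mu_+\mu_-,\qquad 
W=1-\omega+2\,\frac{(i\xi-\eta+v\mu_+)(-i\xi-\eta+v\mu_-)}{1-\xi^2-\eta^2}.
\end{gathered} \tag{8}
$$
We now let $\xi,\mu_+,\mu_-$ be independent complex variables. Define
$$
d_\pm=W_0\mu_\pm-1,\qquad \epsilon=v/W_0^3,\qquad W_1=dW_0/d\xi=\xi(W_0+\lambda)^2 .
$$
Then $\eta=\frac12\epsilon W_0(1+d_+)(1+d_-)$ and $v\mu_\pm=\epsilon W_0^2(1+d_\pm)$. Every term of $W-W_0$ contains $\eta^2$ or $v\mu_\pm$. Therefore $W=W_0(1+\epsilon b)$, where $b(\xi,d,\epsilon)$ is divisible by $W_0$.

Let a dot denote $(v/W)\,d/dx$, and let $\Lambda=\mathrm{diag}(1,-1)$. System (8) becomes
$$
\dot\xi=\epsilon W_0\,g,\qquad \dot d=i\Lambda d+\epsilon h, \tag{9}
$$
where
$$
g=\frac{g_0+W_0\eta^2-\frac12(d_++d_-)}{1+\epsilon b},\qquad 
h_\pm=W_1g(1+d_\pm)+\frac{\pm ib-W_0^2(\xi\pm i\eta)(1+d_\pm)}{1+\epsilon b}.
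$$
The functions $b,g,h$ of $(\xi,d,\epsilon)$ are holomorphic for $\xi\ne\pm1$ and small $d,\epsilon$, including at $\xi_*$.

An invariant graph $d(\xi,\epsilon)$ must satisfy
$$
\epsilon g\,(W_0\partial_\xi-3W_1\epsilon\partial_\epsilon)d=i\Lambda d+\epsilon h. \tag{10}
$$
Since $\Lambda$ is invertible, (10) has a unique formal solution $\sum_{j\ge1}\epsilon^jd_j(\xi)$. Its coefficients are holomorphic for $\xi\ne\pm1$. We shall justify this expansion along the following paths.

**Lemma 2.** *Let $\omega\ne1$. There are a set $\Sigma=\{\mathrm{Re}\,\tau\le0,\ -\beta'\le\mathrm{Im}\,\tau\le\beta\}$ and a continuous function $\xi_0$ on $\Sigma$, holomorphic away from $0$, such that*
$$
\frac{d\xi_0}{d\tau}=\frac{g_0}{W_0^2},\qquad \xi_0(0)=\xi_*,\qquad \xi_0\to\kappa\ \text{ uniformly as }\mathrm{Re}\,\tau\to-\infty .
$$
*It omits $\pm\kappa$ and $\pm1$. The function $W_0(\xi_0)$ vanishes only at $\tau=0$, where*
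$$
W_0^3\sim-3q\tau,\qquad q=\lambda^2\xi_*. \tag{11}
$$
*If $\omega>1$, then $\beta=\beta'=0$ and $\xi_0$ is real. If $\omega<1$, then $\beta,\beta'>0$, the upper edge of $\Sigma$ maps onto $[0,\kappa)$, and $[0,i\beta]$ maps onto the segment from $\xi_*$ to $0$.*

*Proof.* We invert $\tau=\int_{\xi_*}^\xi W_0^2/g_0\,d\xi$. Formula (11) follows from $g_0(\xi_*)=-1$ and $W_1(\xi_*)=q$. For $\omega>1$, inversion on $[\xi_*,\kappa)$ is immediate.

Let $\omega<1$. The segment from $\xi_*$ to $0$ corresponds to a segment $[0,i\beta]$. Extend this branch of the inverse to a small left half-disc at $\tau=0$. By (11), $\arg W_0\to\pi/6$ along the negative real axis.

We continue leftwards by the backward flow of $g_0/W_0^2$. Let $\mathcal R$ be the set of $\xi$ in the open first quadrant with $\mathrm{Re}\,W_0>0$ and $|\lambda^2-W_0^2|<\lambda^2$. Its closure is compact and avoids $1$. In $\mathcal R$ both $\xi$ and $W_0$ lie in the first quadrant, so
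$$
\frac d{d\tau}\log|\lambda^2-W_0^2|=2\,\mathrm{Re}\frac{\xi}{W_0}>0 .
$$
Backward orbits in $\mathcal R$ thus stay away from $W_0=0$. They cannot reach the real axis, which is invariant. They cannot reach the imaginary axis, where the backward field points to the right. By LaSalle's principle they converge to $\kappa$.

The orbits with $0\le\mathrm{Im}\,\tau<\beta$ all enter $\mathcal R$, and the orbit with $\mathrm{Im}\,\tau=\beta$ is $[0,\kappa)$. Since $\kappa$ is a source, convergence is uniform and persists for slightly negative $\mathrm{Im}\,\tau$. The points $\pm\kappa,\pm1$ are equilibria and so are omitted. ∎

**Lemma 3.** *Let $\omega\neq1$ and let $N$ be a sufficiently large integer. There are constants $K,C$ such that, for small $v$, the unstable solution starts on a graph $d(\xi)$ with the following properties. The graph is holomorphic in a fixed disc about $\kappa$. It continues holomorphically along $\xi_0(\tau)$ for $\tau\in\Sigma$, $|\tau|\ge Kv$. Throughout,*
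$$
\Big|d-\sum_{j<N}\epsilon^jd_j(\xi)\Big|\le C|\epsilon|^N. \tag{12}
$$
*The solution follows the real part of this path, with $\xi$ decreasing and $W>0$. The constants are locally uniform in $\omega$.*

The proof is in Appendix A. We take $K$ large, so that $\epsilon$ and $d=O(\epsilon)$ are uniformly small.

## 5. Solitary waves above the critical frequency

Fix $\omega>1$ and put
$$
R=\tfrac12\sqrt{\omega^2-1},\qquad s_*=\tfrac12\lambda R,\qquad E=2\rho-\tfrac12\lambda^2,\qquad Z=\bar mp .
$$
Thus $E'=4s$. We will follow the unstable solution to the first zero of $s$ and count the oscillations of $W$. Constants $c,C>0$ are independent of $v$, and $\asymp$ denotes two-sided bounds with such constants.

From $W'=-4\,\mathrm{Re}\,Z$ and (6),
$$
4vZ=-vW'+i\left(\tfrac12W^2+E+4vJ\right). \tag{13}
$$
Taking the squared modulus gives
$$
32vJ|p|^2=v^2W'^2+\left(\tfrac12W^2+E+4vJ\right)^2. \tag{14}
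$$
The real part of $Z'=\frac iv(\bar up-WZ)+\bar mu-|m|^2$ gives an exact Duffing equation,
$$
v^2W''+EW+\tfrac12W^3=F,\qquad F=4vJ(3-W)-4v^2\,\mathrm{Re}(\bar mu). \tag{15}
$$
Its energy is $H=\frac12v^2W'^2+\frac12EW^2+\frac18W^4$.

**The transition layer.** Place $x=0$ at $\tau=-Kv$. By Lemma 3, $s$ and $W$ are positive on $x\le0$. At $x=0$,
$$
W\asymp v^{1/3},\qquad \mu=O(v^{-1/3}),\qquad w\to\xi_*,\qquad \rho=\frac{\lambda-W}{2(1-|w|^2)}\to\frac{\lambda^2}4 .
$$
Hence $s(0)\to s_*$, and (13) gives $E(0)=O(v^{2/3})$.

Let $x_1=X_1v^{2/3}$ with $X_1$ fixed. On $[0,x_1]$, the bounds $|u'|\le|u|$ and $|m|'\le|u|/v$ give $m=O(v^{-1/3})$. Consequently $u$ and $p$ change by $o(1)$, and
$$
W'=O(v^{-1/3}),\qquad W,J=O(v^{1/3}),\qquad F=O(v^{4/3}).
$$
As $E'=4s_*+o(1)$, we can fix $X_1$ so that $v^{2/3}\le E(x_1)\le Cv^{2/3}$.

The function $Y(X)=v^{-1/3}W(v^{2/3}X)$ satisfies
$$
Y_{XX}+\left(v^{-2/3}E+\tfrac12Y^2\right)Y=O(v^{1/3}),
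$$
a perturbed second Painlevé equation. The bracket is bounded and $Y(0)\asymp1$. Gronwall's inequality, in both directions, gives $|Y|+|Y_X|\asymp1$ on $[0,X_1]$. Thus $(W,W')$ does not vanish in this layer and turns through a bounded angle. Moreover,
$$
H(x_1)\asymp v^{4/3}. \tag{16}
$$

**The core.** Wherever $E\ge0$, equation (14) and the inequalities $0\le J\le\rho$, $|p|^2\le\rho$ give $E\le(32v)^{1/2}\rho$. So $\rho$ is bounded, and (6), (14) and (15) yield
$$
\begin{gathered}
E,\ W^2,\ vW'=O(v^{1/2}),\qquad m=O(v^{-1/2}),\qquad |p|^2=R^2+O(v^{1/4}),\\
32vJ|p|^2=2H+E^2+O(v^{3/2}),\\
F=O(H+E^2+v^{3/2})=O(v),\qquad F'=O(v^{1/2}).
\end{gathered} \tag{17}
$$
Also $s'=|p|^2+\rho-\mathrm{Re}(\bar mu)$ and $\bar mu=Z(s-iJ)/|p|^2$. By (13),
$$
s'=\frac{svW'-J(E+\frac12W^2)}{4v|p|^2}+O(1). \tag{18}
$$

The limiting shape of $E$ will be the solution of
$$
\mathcal E_{yy}=-\frac{\mathcal E^3}{32R^4},\qquad \mathcal E(0)=0,\qquad \mathcal E_y(0)=4s_*. \tag{19}
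$$
It reaches its first maximum $\mathcal E_*=4\lambda^{1/2}R^{3/2}$ at some $y_*>0$. Before that, $\mathcal E_y=4s_*\sqrt{1-(\mathcal E/\mathcal E_*)^4}$.

Let $x_0$ be the first point after $x_1$ at which one of the following holds:
$$
s=0,\qquad H=v^{7/5},\qquad x-x_1=(y_*+1)v^{1/2}. \tag{20}
$$
On $I=[x_1,x_0]$ the function $E$ increases, so $E\ge v^{2/3}$. By (17) and $|W|\le(2H/E)^{1/2}$,
$$
|FW|\le C\left(v^{1/4}H+v^{3/4}H^{1/2}+v^{7/4}\right)=o(H).
$$
Put $A=(H-FW)^{1/2}$. Then $A^2\sim H$ and $W^2\le3A^2/E$. Equation (15) gives $(A^2)'=\frac12E'W^2-F'W$. Therefore
$$
-Cv^{1/2}E^{-1/2}\le A'\le\frac{3E'}{4E}A+Cv^{1/2}E^{-1/2}. \tag{21}
$$

The upper bound gives $(AE^{-3/4})'\le Cv^{-1/3}$. With (16) and $|I|=O(v^{1/2})$, we obtain
$$
A\le Cv^{1/6}E^{3/4}=o(v^{1/2}),\qquad W^2\le Cv^{1/3}E^{1/2}\le CE. \tag{22}
$$
Hence $vW'$ and $W^2$ are $o(v^{1/2})$, and $J=E^2/(32R^2v)+o(1)$. By (18), the function $v^{-1/2}E(x_1+v^{1/2}y)$ satisfies (19) up to errors $o(1)$. It therefore differs from $\mathcal E$ by $o(1)$ in $C^2$ on the rescaled interval.

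Since $E'\ge0$ on $I$, it follows that $|I|\le(y_*+o(1))v^{1/2}$ and that $E\ge c(x-x_1)$ on $I$. The lower bound in (21) now gives
$$
A\ge A(x_1)-Cv^{3/4}\ge cv^{2/3}. \tag{23}
$$
This excludes the last two alternatives in (20). So $x_0$ is the first zero of $s$, and
$$
x_0-x_1=(y_*+o(1))v^{1/2},\qquad s'(x_0)<0 .
$$

**Selection of the speeds.** On $I$ write $\sqrt E\,W=r\cos\theta$ and $vW'=-r\sin\theta$. By (22) and (23), $r^2\ge cH\ge cv^{4/3}$. Equation (15) gives
$$
\theta'=\frac{\sqrt E}v+\frac{(\frac12W^3-F)\cos\theta}{vr}-\frac{E'}{4E}\sin2\theta .
$$
Here $|W|^3/r\le W^2/\sqrt E\le Cv^{1/3}$ and $|F|/r\le Cv^{1/3}$. So the last two terms have integrals $O(v^{-1/6})$ and $O(|\log v|)$ over $I$. The integral of the first is $(\gamma+o(1))v^{-1/4}$, where
$$
\gamma=\int_0^{y_*}\!\sqrt{\mathcal E}\,dy=\frac{\mathcal E_*^{3/2}}{4s_*}\int_0^1\frac{t^{1/2}\,dt}{\sqrt{1-t^4}}=\lambda^{-1/4}R^{5/4}B\!\left(\tfrac38,\tfrac12\right).
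$$

We have shown that $W-iW'$ never vanishes on $(-\infty,x_0]$. Let $\Theta(v)$ be its argument at $x_0$, continued from the value $0$ at $-\infty$. On $I$, this argument and $\theta$ pass through the same quadrants. Hence
$$
\Theta(v)\sim\gamma v^{-1/4}\qquad(v\to0). \tag{24}
$$
The unstable manifold depends analytically on $v>0$, and $x_0$ is a simple first zero. So $\Theta$ is real analytic on some interval $(0,v_0]$.

At $x_0$ we have $W'=-4\rho\eta\,\mathrm{Im}\,\mu$, with $\eta\ne0$ because $p\neq0$. By Lemma 1, a single-humped wave of speed $v$ exists exactly when $\Theta(v)\in\pi\mathbb Z$.

By analyticity and (24), these speeds can accumulate only at $0$. By the intermediate value theorem, $\Theta(v_n)=n\pi$ has a solution for each large $n$. Every such solution satisfies $v_n\sim(\gamma/\pi n)^4$, which is (2). At each zero of $W$ the argument increases through an odd multiple of $\pi/2$. Thus $\Theta=n\pi$ means that $W$ has $n$ zeros on each side of the crest.

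**Convergence.** Translate the crest to $0$ and take $u(0)>0$, so that $u(0)\to\lambda/2=a_\omega(0)$. The two layers have total length $O(v^{1/2})$. To their left, Lemma 3 gives
$$
\xi\ge\xi_*,\qquad \eta=O(v^{1/3}),\qquad \xi'=(g_0+O(\epsilon))/W_0.
$$
By dominated convergence, the distance from the crest to the point with a given $\xi\in(\xi_*,\kappa)$ tends to $\int_{\xi_*}^\xi W_0/|g_0|\,d\xi$. This is the quadrature (7). Since $\xi$ is monotone there, $w\to a_\omega'/a_\omega$ pointwise on $x<0$.

As $|w|\le1$, both $u\to a_\omega$ and $u'\to a_\omega'$ pointwise, with the majorant $Ce^{\xi_*x}$. Reflection and dominated convergence give convergence in $H^1(\mathbb R)$. This proves Theorem 1(i). ∎

## 6. Pinning below the critical frequency

For $\omega<1$, Lemma 3 follows the unstable solution up to the first zero of $\xi$. We show that $\mu$ is not real there when $v$ is small. By Lemma 1, this proves Theorem 1(ii).

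Suppose that $\mu$ is real there along a sequence of parameters tending to $(\omega,0)$, with $0<\omega<1$. Take $N>5$ in Lemma 3.

For imaginary $\xi$ and real $\mu_\pm$, system (8) has $W$ and $\xi'$ real and $\mu_\pm'$ imaginary. So the equation for the graph is a real differential equation along the imaginary $\xi$ axis. Its data at $\xi=0$ are real. Hence $d_\pm$ are real for $\tau\in i[Kv,\beta]$.

**The inner limit.** Put $\tau=vT$. By (9) and (12), the functions $d(\xi_0(vT))$ and their $T$ derivatives are uniformly bounded. A subsequence converges locally uniformly on $\{\mathrm{Re}\,T\le0,\ |T|\ge K\}$. The limit $D=(D_+,D_-)$ is continuous, bounded, holomorphic in the interior, and real on $i[K,\infty)$.

In this limit $\xi=\xi_*$ and $W_0=\eta=b=0$. By (11), $\epsilon=-1/(3qT)$. The equation $v\,d_\tau=(g_0/g)(i\Lambda d+\epsilon h)$ becomes
$$
\frac{dD_\pm}{dT}=\pm\frac{iD_\pm}U+\frac{1+D_\pm}{3T},\qquad U=1+\tfrac12(D_++D_-). \tag{25}
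$$
This system has a unique formal solution in positive powers of $1/T$, beginning with $D_\pm=\pm i/(3T)$. By (10) and (12), $D$ agrees with it up to $O(|T|^{-N})$.

System (25), and therefore its formal solution, is invariant under $D_\pm(T)\mapsto\overline{D_\mp(\bar T)}$. So $\Delta=D_+-\bar D_-$ is $O(|T|^{-N})$ on the negative real axis. There
$$
\Delta_T=\frac{i\Delta}U+i\bar D_-\Big(\frac1U-\frac1{\bar U}\Big)+\frac\Delta{3T},\qquad |U-\bar U|\le|\Delta| .
$$
For large $|T|$ this gives $|\Delta|_T\le5|\Delta|/|T|$. Thus $|T|^5|\Delta|$ is nonincreasing and tends to $0$ at $-\infty$, so $\Delta=0$. By the identity theorem, $D_+(T)=\overline{D_-(\bar T)}$ throughout the domain.

It follows that $D$ is real on both imaginary half-axes. By Schwarz reflection, it extends to a bounded holomorphic function on $|T|>K$. In particular, $S=U^2$ has a convergent expansion
$$
S=\sum_{k\ge0}S_k(i/T)^k,\qquad S_0=1 .
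$$

**Divergence.** Put $V=(D_+-D_-)/2i$. System (25) gives
$$
V=-\frac{S_T}2+\frac S{3T},\qquad \frac1U=1-V_T+\frac V{3T}.
$$
Substituting the series, we find
$$
S=\Big(1-\tfrac12\sum_{k\ge0}\big(k+\tfrac23\big)\big(k+\tfrac43\big)S_k(i/T)^{k+2}\Big)^{-2}.
$$
By induction all $S_k$ are nonnegative, and
$$
S_{k+2}\ge\big(k+\tfrac23\big)\big(k+\tfrac43\big)S_k.
$$
The series therefore has radius of convergence zero. This contradiction proves Theorem 1(ii). ∎

**Proof of Theorem 1(iii).** For $\omega>1$, use (i). For $\omega=1$, use (i), the continuity of $a_\omega$ in $H^1$, and a diagonal sequence.

Let $\omega<1$, and suppose that solitary waves with parameters tending to $(\omega,0)$ converge to $a_\omega$ in $H^1$, hence uniformly. The function $a_\omega$ has its only maximum at $0$, so their centres of symmetry $x_c$ tend to $0$. At the first zero $x_0$ of $\xi$, Lemma 3 gives $\rho\to\omega=a_\omega(0)^2$. So $x_0\to0$ as well.

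At $x_0$ we have $d=O(v)$. By (9), $|d|'=O(1)$ while $\xi$ and $d$ are small. Hence $\xi'<0$ on a neighbourhood of $x_0$ of fixed size. Since $\xi(x_c)=0$, eventually $x_c=x_0$. The waves are then single-humped, contradicting (ii). ∎

## 7. Summary and open problems

The transition from smooth to peaked standing waves found in [1] is also the threshold for slow single-humped motion. In the original units it occurs at $\alpha^2\omega=1$. Above it, the corner is replaced by a smooth core of width of order $v^{1/2}$, and oscillations inside this core select the speeds (2). Below it, slow single-humped waves do not exist. Theorem 2 shows that there is no additional energy and no higher symmetry with smooth kernels.

We have not treated the stability of the moving waves, speeds that are not small, or the existence of waves with several separated humps. We have not proved that the wave with a given index $n$ is unique. Invariants with singular kernels, such as those involving $\partial_x^{-1}$, lie outside Theorem 2.

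## Appendix A. Proof of Lemma 3

Put $z=d-\sum_{j=1}^{N+1}\epsilon^jd_j(\xi)$. By (9) and (10),
$$
\dot z=\big(i\Lambda+\epsilon\mathcal A(\xi,z,\epsilon)\big)z+O_N(\epsilon^{N+2}),\qquad \mathcal A(\xi,0,0)=\partial_dh(\xi,0,0), \tag{A.1}
$$
where all terms are holomorphic. It suffices to prove $z=O(\epsilon^N)$.

**Near the equilibrium.** At $\epsilon=0$ we have $b=2i\xi W_0(d_--d_+)/(1-\xi^2)$. Since $W_0(\kappa)=\lambda$ and $W_1(\kappa)=4\kappa\lambda^2$,
$$
\mathcal A(\kappa,0,0)=-\kappa\lambda^2\begin{pmatrix}1&4\\4&1\end{pmatrix}.
$$
The eigenvalues of $i\Lambda$ are distinct. A constant linear change of $z$, within $O(v)$ of the identity, therefore removes the off-diagonal entries at leading order.

After this change, put $z=v^N\zeta$ and use the time $\tilde t$ with $d\tilde t=W\,dx$. Then
$$
\xi_{\tilde t}=\frac{2\kappa}\lambda(\xi-\kappa)+O(|\xi-\kappa|^2)+O_N(v),\qquad 
\zeta_{\tilde t}=\Big(\frac{i\Lambda}v-\frac\kappa\lambda\Big)\zeta+O(|\xi-\kappa||\zeta|)+O_N(v).
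$$
The linear part has an exponential dichotomy with constants independent of $v$. On a polydisc of radius $\delta$, the holomorphic remainders have Lipschitz constant $O(\delta)+O_N(v)$.

The Lyapunov–Perron contraction thus applies uniformly for small $v$. It gives a unique equilibrium, within $O(v)$ of $(\kappa,0)$. Its local unstable manifold is a holomorphic graph with $|\zeta|\le\delta$, over a disc about $\kappa$ whose radius is independent of $v$ and $N$.

As $x\to-\infty$, the unstable solution tends to an equilibrium of (8) with $\xi=\kappa+O(v)$, $d=O(v)$ and $W=\lambda$. Equation (A.1) forces $z=O(v^{N+2})$ there. So this is the equilibrium just found, and the solution lies on the graph.

On the graph, $W=W_0(\xi)+O(v)$ holomorphically, so $W$ increases with real $\xi$ near $\kappa$. Along the solution, $W=\lambda-2\rho(1-|w|^2)<\lambda$. Hence the solution leaves the equilibrium with $\xi$ decreasing.

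**Continuation.** Choose $L$, independent of $N$, such that $\xi_0(\tau)$ lies well inside the disc for $\mathrm{Re}\,\tau\le-L$. On the remaining compact part of $\Sigma$, $g_0$ is bounded away from zero. By (11),
$$
|\epsilon|\asymp v/\ell,\qquad \ell=|\mathrm{Re}\,\tau|+|\mathrm{Im}\,\tau| .
$$
The graph satisfies $v\,z_\tau=(g_0/g)\dot z$.

There is $\epsilon_N>0$ such that, as long as $|z|\le|\epsilon|\le\epsilon_N$, we have $g_0/g=1+O(\epsilon)$ and $\mathcal A=O(1)$, with constants independent of $N$. The matrix $i\Lambda$ is skew-Hermitian. Along a horizontal line, traversed to the right, (A.1) therefore gives
$$
\frac{d|z|}{d\,\mathrm{Re}\,\tau}\le\frac1\ell\Big(C_0|z|+C_N(v/\ell)^{N+1}\Big),
$$
with $C_0$ independent of $N$. On this line $\ell$ decreases at unit rate.

Take $N\ge C_0+2$. For $C_1$ large, the function $C_1(v/\ell)^N$ exceeds $|z|$ at $\mathrm{Re}\,\tau=-L$ and is a supersolution wherever $\ell\ge v$. Choose $K$ so large that $C_1(v/\ell)^N<|\epsilon|<\epsilon_N$ for $|\tau|\ge Kv$. Then the bound $|z|\le C_1(v/\ell)^N$ persists on the whole stated region.

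The continuation is holomorphic by analytic dependence on initial data. On the real path, $W/W_0$ and $g/g_0$ are close to $1$, so $W>0$ and $\xi'<0$. All choices can be made locally uniformly in $\omega\neq1$. ∎
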